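# Smoothed Analysis of Anonymous Games: Query Complexity Beyond Two Strategies

Claude

*Autonomous unpublished manuscript*

## Abstract

In an anonymous game, $n$ players choose among $k$ strategies, and each player's payoff depends on her own choice and on the histogram of everyone else's. For fixed $k$, such a game is a table of $\Theta(n^k)$ numbers. How many of them must be read to find an approximate Nash equilibrium? Goldberg and Turchetta gave a query-efficient algorithm for two strategies, leaving open both larger $k$ and well-supported equilibria.

We answer the question, up to logarithmic factors, for every fixed $k\ge3$ and every sufficiently small fixed $\varepsilon>0$. The randomized query complexity is $\widetilde\Theta(n+n^{k/2-1})$ for $\varepsilon$-approximate equilibria and $\widetilde\Theta(n^{k-1})$ for $\varepsilon$-well-supported equilibria. The first bound is also achieved in running time, so games with up to four strategies can be solved in $O(n\log n)$ steps.

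Our approach follows the smoothed analysis of voting. We regard an approximate equilibrium as a profile of near-best responses perturbed by independent noise, and determine which features of the payoff table survive that noise.

## 1 Introduction

Many strategic situations with a large population, including elections and congestion, are *anonymous*: a player cares how many others take each action, but not who they are. Every player may still have her own payoff function. With $n$ players and a fixed number $k$ of strategies, the game has $\Theta(n^k)$ payoffs, and an approximate equilibrium can be found in polynomial time [10]. Even for small $k$, however, it may be impractical to elicit the whole table. It is therefore natural to count the payoffs that an algorithm must *query*.

Goldberg and Turchetta [14] initiated this study. For two strategies, they found an approximate equilibrium with a subquadratic number of queries. Their algorithm uses binary search over a one-dimensional space of histograms, which is unavailable when $k\ge3$. For such games, we know of no earlier upper bound below the size of the table.

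**Question 1:** *How many payoffs must be queried to find an approximate equilibrium of an anonymous game with $k\ge3$ strategies?*

We approach this question through the smoothed analysis of voting by Flanigan, Halpern, and Psomas [13]. They perturb each vote of an arbitrary starting profile independently and study the resulting histogram. The histogram is close to Gaussian, so under standard rules a group of $o(\sqrt n)$ voters rarely matters. It is also concentrated, so a wide region of counterexamples cannot be escaped.

Both effects arise in games, because an approximate equilibrium allows every player to act at random with small probability. The first effect lets an algorithm ignore fine details of the payoff table. The second lets an adversary hide a hard problem in its coarse features.

This freedom to add noise is also a weakness of approximate equilibrium, since it can require players to use strategies that they know to be bad. A *well-supported* equilibrium forbids this, and the algorithm of [14] does not produce one.

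**Question 2:** *How does the number of queries change as the permitted noise shrinks, and in particular when no noise is permitted?*

### 1.1 Results and Contributions

Table 1 summarizes the answers. A *single-payoff* query returns one entry of the table, and an *all-players* query returns the corresponding entry for every player. All bounds are unconditional and apply to randomized algorithms.

| Equilibrium | Single-payoff queries | All-players queries | Gap between bounds |
|---|---|---|---|
| $\varepsilon$-approximate, $\varepsilon\le\frac1{100k}$ | $\widetilde\Theta(n+n^{k/2-1})$ | $\widetilde\Theta(n^{k/2-1})$ | $O(\log n)$ |
| $\varepsilon$-well-supported, $\varepsilon<\frac12$ | $\widetilde\Theta(n^{k-1})$ | $\widetilde\Theta(n^{k-2})$ | $O(\log^3 n)$ |

*Table 1: Query complexity for fixed $k\ge3$ and fixed $\varepsilon>0$ (Corollary 12). The lower bounds have no logarithmic loss.*

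**Question 1.** Section 3 gives a lower bound and a nearly matching algorithm. Noise reduces the search to a grid of side $O(\sqrt n)$. The main new step is to *steer* the noise: a small bias cancels an error of order $n$ in the histogram's mean while changing its covariance by only a small factor. The algorithm can therefore consult just $O(\log n)$ players at each point it visits.

**Question 2.** Our lower bound holds at every noise level $\phi$ up to a small constant. Section 4 matches it for all-players queries, giving the complexity
$$\widetilde\Theta\Big(\big(n/\sqrt{1+\phi n}\,\big)^{k-2}\Big).$$
At $\phi=0$, the bounds also match for single-payoff queries. With four strategies, for example, approximate equilibria take about $n$ queries and well-supported equilibria take about $n^3$.

**Bonus Contribution: running time.** The algorithm for Question 1 takes $O((n+n^{k/2-1})\log n)$ steps. Since each query takes a step, this is optimal up to one logarithmic factor.

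### 1.2 Related work

The closest work is that of Goldberg and Turchetta [14], whose query models we use. Besides their two-strategy algorithm, they proved an $\Omega(n\log n)$ lower bound for well-supported equilibria. They already smoothed payoffs by forcing players to randomize. Cheng, Diakonikolas, and Stewart [6] extended that device to $k$ strategies, obtaining error $\widetilde O(n^{-1/3})$ in time $\widetilde O(n^{k+1})$ for fixed $k$. Our algorithm is much faster at constant error, though we do not match their accuracy.

Other approximation schemes appear in [9, 10, 12]. At high accuracy the problem is computationally hard. Chen, Durfee, and Orfanou [4] proved PPAD-completeness for exponentially small error. Liu [17] recently proved a quasi-polynomial lower bound at error $1/n$, assuming the Exponential Time Hypothesis for PPAD. These results do not determine the number of queries.

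From [13], which builds on Xia's model [20], we take the paired use of normal approximation and concentration for a perturbed histogram. Their normal approximation applies to convex sets. Arbitrary payoff tables require a bound in total variation. Such bounds are known [9, 12, 19], and we include a short proof of the form we need.

Locating a fixed point by subdivision and boundary counting is due to earlier work [3, 11, 16]. Our lower bound uses the randomized fixed-point bound of Chen and Teng [5]. Transferring such bounds to games follows Babichenko [1], and the query complexity of the two equilibrium notions in general games is compared in [2].

## 2 Model

**Games and histograms.** Fix $k\ge3$ and put $d=k-1$. The strategy set is $A=\{0,1,\dots,d\}$. We write $\Delta$ for the distributions on $A$, $\mathbf 1_a$ for the point mass on $a$, and $\nu_0$ for the uniform distribution. A *histogram* $h\in\mathbb Z_{\ge0}^d$ counts the players choosing strategies $1,\dots,d$.

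A game $u$ assigns a payoff $u_i(a,h)\in[0,1]$ to each player $i\in[n]$, strategy $a$, and histogram $h$ of $n-1$ players. The norm $\|\cdot\|$ is the largest absolute entry of a vector or matrix.

**Profiles.** In a profile $p\in\Delta^n$, players choose independently. Let $H$ be the resulting histogram, $\mu$ its mean, and $H_{-i}$ the histogram without player $i$. Her expected payoff from $a$ is $U_i(a,p)=\mathbb E\,u_i(a,H_{-i})$.

**Queries.** A single-payoff query $(i,a,h)$ returns $u_i(a,h)$. An all-players query $(a,h)$ returns $u_i(a,h)$ for every $i$. Algorithms may be adaptive and must succeed with probability at least $2/3$ on every game. We count queries in the worst case. Hidden constants depend on $k$ and on any other parameters declared fixed.

### 2.1 Smoothed profiles

Given a starting profile $x\in\Delta^n$, a noise level $\phi$, and a noise distribution $\nu\in\Delta$, the *smoothed profile* is
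$$p_i=(1-\phi)x_i+\phi\nu .$$
Thus each player's choice is independently replaced, with probability $\phi$, by a draw from $\nu$.

### 2.2 Equilibria with noise

A strategy $a$ is an *$\varepsilon$-best response* for player $i$ if $U_i(a,p)\ge\max_cU_i(c,p)-\varepsilon$.

**Definition 1.** A profile is an *$(\varepsilon,\phi)$-equilibrium* if every player puts probability at least $1-\phi$ on her $\varepsilon$-best responses.

An *$\varepsilon$-well-supported* equilibrium is an $(\varepsilon,0)$-equilibrium. An *$\varepsilon$-approximate* equilibrium is a profile in which no player can gain more than $\varepsilon$ in expectation by deviating. Since payoffs lie in $[0,1]$, and by Markov's inequality,
$$(\varepsilon/2,\varepsilon/2)\text{-equilibrium}\ \Longrightarrow\ \varepsilon\text{-approximate}\ \Longrightarrow\ (1/3,3\varepsilon)\text{-equilibrium}.\tag{1}$$

## 3 What noise preserves and what it erases

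### 3.1 Coarse structure survives: the lower bound

**Theorem 2.** *Let $\varepsilon<1/2$ and $0\le\phi\le1/(32k)$, where both may depend on $n$. Finding an $(\varepsilon,\phi)$-equilibrium requires*
$$\Omega\left(n+\frac{n^{k-1}}{(1+\phi n)^{k/2}}\right)\ \text{single-payoff queries},\qquad \Omega\left(\Big(\frac n{\sqrt{1+\phi n}}\Big)^{k-2}\right)\ \text{all-players queries}.$$

We embed a fixed-point problem in the space of histograms, using cells wider than the noise. Some players merely reproduce the histogram they see. Against this neutral background, a small block of players suffices to push the histogram in a prescribed direction. Each cell uses a randomly chosen block, which the algorithm must locate to learn that direction.

Let $e_1,\dots,e_d$ be the standard basis. Call $f:[m]^d\to\{0,\pm e_1,\dots,\pm e_d\}$ a *discrete Brouwer function* if it is

- *bounded*: $v+f(v)\in[m]^d$ for all $v$; and
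- *direction preserving*: no $v,v'$ with $\|v-v'\|\le1$ have $f(v)=-f(v')\ne0$.

Every such function has a zero (see [3]).

**Theorem 3** (Chen and Teng [5]). *For fixed $d\ge2$, every randomized algorithm that always finds a zero of a discrete Brouwer function reads $\Omega(m^{d-1})$ of its values in expectation on some input.*

The same bound holds for algorithms that succeed with probability $2/3$, since one can check the answer and repeat.

**The game.** Set
$$R=\max\{2^{d+6},\lceil4\phi n\rceil\},\qquad \sigma_*=1+\sqrt{2^{d+2}R},\qquad w=12d\sigma_*,$$
$$g=\Big\lfloor\frac n{2d}\Big\rfloor,\qquad B=\Big\lfloor\frac n{4dR}\Big\rfloor,\qquad Z=BR,\qquad m=\Big\lfloor\frac gw\Big\rfloor .$$
For large $n$ we have $B\ge1$, $B=\Theta(n/R)$, and $m=\Theta(n/\sqrt R)$. Define the *position* $\pi(h)\in[1,m]^d$ of $h\in\mathbb R^d$ by clipping each number $1+(h_a-Z)/w$ to $[1,m]$.

Fix a discrete Brouwer function $f$ and a *key* $\kappa(v)\in[B]$ for each $v\in[m]^d$. At every histogram, each player has one *favorite* strategy, which pays $1$. All other strategies pay $0$. For each $a\in[d]$, there are two kinds of players of *type $a$*.

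- There are $g$ *echo players*, indexed by $t\in[g]$. The favorite of player $t$ is $a$ if $h_a\ge Z+t$, and $0$ otherwise.
- For each sign $s\in\{+,-\}$ and each $\beta\in[B]$, there is a *block* $(a,s,\beta)$ of $R$ players. The block is *awake* at $h$ if some $v\in[m]^d$ satisfies
$$\|v-\pi(h)\|\le3/4,\qquad \kappa(v)=\beta,\qquad f(v)=se_a .$$
Members of a $+$ block favor $a$ when awake and $0$ when asleep. Members of a $-$ block favor $0$ when awake and $a$ when asleep.

This uses $d(g+2Z)\le n$ players. Any remaining players always favor $0$.

**Lemma 4.** *In every $(\varepsilon,\phi)$-equilibrium of this game, rounding $\pi(\mu)$ coordinatewise to a nearest grid point gives a zero of $f$.*

The proof is in Appendix A.1. It first shows that few players can be close to indifferent, so the histogram fluctuates by only $O(\sqrt R)$. Fluctuations of this size cannot absorb a push of size $R$.

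*Proof of Theorem 2.* Given query access to $f$, draw the keys independently and uniformly, and run an equilibrium algorithm on the resulting game. By Lemma 4, we find a zero with probability at least $2/3$.

At most $2^d$ grid points lie within $3/4$ of any position. An all-players query can therefore be answered with $2^d$ values of $f$. Theorem 3 gives the bound $\Omega(m^{d-1})$, which is the second claim because $R=\Theta(1+\phi n)$.

Now suppose the algorithm makes $T$ single-payoff queries. Only queries about block members involve $f$. To answer one about block $(a,s,\beta)$, we *test* whether $\kappa(v)=\beta$ for each of the at most $2^d$ relevant points $v$. We read $f(v)$ only if the test succeeds, and store it for later use.

There are at most $2^dT$ tests. Suppose $v$ has had no successful test and fewer than $B/2$ failed ones. Conditional on the history, its key is uniform over more than $B/2$ values, so its next test succeeds with probability at most $2/B$. Also, at most $2^{d+1}T/B$ points receive $B/2$ or more tests. Hence we read at most $2^{d+2}T/B$ values of $f$ in expectation. Theorem 3 yields
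$$T=\Omega(Bm^{d-1})=\Omega(n^{k-1}R^{-k/2}).$$

Finally, consider games in which each player has a fixed favorite, chosen independently and uniformly from $\{0,1\}$. An algorithm making fewer than $n$ queries learns nothing about some player. It gives her favorite probability at least $1-\phi$ with probability at most $1/2$. Thus $T\ge n$. ∎

### 3.2 Fine structure disappears: the algorithm

**Theorem 5.** *Fix $\varepsilon,\phi\in(0,1)$. An $(\varepsilon,\phi)$-equilibrium can be found with $O((n+n^{k/2-1})\log n)$ single-payoff queries, or with $O(n^{k/2-1}\log n)$ all-players queries. The algorithm takes $O((n+n^{k/2-1})\log n)$ steps, counting an arithmetic operation or a uniform or binomial draw as one step.*

The starting point is that noise makes the law of a histogram depend essentially only on its mean and covariance. We prove this in Appendix A.2.

**Lemma 6.** *For all $\gamma,\eta>0$ there is $\delta>0$ such that the following holds for large $N$. Consider two $N$-player profiles in which every player gives every strategy probability at least $\gamma$. If their histograms have means within $\delta\sqrt N$ and covariance matrices within $\delta N$, then the histograms are within total variation distance $\eta$.*

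For $x\in\Delta$, fix a rounding $\bar x\in\Delta$ with $(n-1)\bar x$ integral and $\|\bar x-x\|\le1/(n-1)$. Start $(n-1)\bar x_a$ players at each pure strategy $a$, and apply uniform noise at level $\phi$. Let $\mathcal D_x$ be the law of their histogram.

**Lemma 7.** *For every $\eta>0$ there is $\delta\in(0,1)$ such that, for large $n$:*

1. *(Stability) If $\|x-x'\|\le\delta/\sqrt n$, then $d_{\rm TV}(\mathcal D_x,\mathcal D_{x'})\le\eta$.*
2. *(Steering) Let $b\in A^n$ have empirical distribution $y$ with $\|y-x\|\le\delta$. Then*
$$\nu=\nu_0+\frac{1-\phi}{\phi}(x-y)$$
*lies in $\Delta$. Under the profile $p_i=(1-\phi)\mathbf 1_{b_i}+\phi\nu$, every $H_{-i}$ is within total variation distance $\eta$ of $\mathcal D_x$.*

Part 1 is the analog of $o(\sqrt n)$-group stability in [13]. Part 2 tolerates a change by a *linear* number of players, provided that we adjust the noise.

*Proof.* Let $\Gamma(y,\nu)$ be the average, over $a\sim y$, of the covariance matrix of one player using $(1-\phi)\mathbf 1_a+\phi\nu$. It is a polynomial, hence Lipschitz on $\Delta\times\Delta$. Omitting coordinate $0$, the law $\mathcal D_x$ has mean $n((1-\phi)x+\phi\nu_0)+O(1)$ and covariance $n\Gamma(x,\nu_0)+O(1)$.

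In part 1, the means differ by at most $\delta\sqrt n+O(1)$, and the covariances differ by $O(\sqrt n)$.

In part 2, take $\delta\le\phi/(2k)$. The entries of $\nu$ then sum to $1$ and are at least $1/(2k)$. Since
$$(1-\phi)y+\phi\nu=(1-\phi)x+\phi\nu_0,$$
the means of $H_{-i}$ and $\mathcal D_x$ differ by $O(1)$. Their covariances differ by $O(\delta n/\phi+1)$.

For small enough $\delta$, both claims follow from Lemma 6 with $\gamma=\phi/(2k)$. ∎

We search the grid $\Delta_m=\{x\in\Delta: mx\text{ is integral}\}$. A *Sperner labeling* assigns to each grid point $x$ a strategy $a$ with $x_a>0$. The next lemma is the standard subdivision algorithm [3, 11], proved in Appendix A.3 for completeness.

**Lemma 8.** *Let $m$ be a power of two. Given a Sperner labeling of $\Delta_m$, one can find $k$ points with distinct labels and pairwise distances at most $1/m$, using $O(m^{k-2})$ label evaluations and steps.*

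*Proof of Theorem 5.* For bounded $n$, we read the table and use exhaustive search, so assume $n$ is large. Let $\delta_1$ be given by Lemma 7 for $\eta=\varepsilon/8$. Put $\zeta=\delta_1/(5k)$ and $L=8k/\varepsilon$, and let $\delta_2$ be given by Lemma 7 for $\eta=\zeta/L$. Let $m$ be the least power of two that is at least $\sqrt n/\delta_2$. We may assume $1/m\le\zeta$.

For $v\in\mathbb R^A$, let $\operatorname{soft}(v)\in\Delta$ be proportional to the weights
$$\max\{0,\ v_a-\max_cv_c+\varepsilon/2\}.$$
These weights are $2$-Lipschitz in $v$ and sum to at least $\varepsilon/2$. Hence $\operatorname{soft}$ is Lipschitz with constant $(2+2k)/(\varepsilon/2)\le L$. Define
$$V_i(x)=\mathbb E_{h\sim\mathcal D_x}u_i(\cdot,h),\qquad F(x)=\frac1n\sum_i\operatorname{soft}(V_i(x)).$$
By stability, $\|F(x)-F(x')\|\le\zeta$ whenever $\|x-x'\|\le1/m$.

*Step 1: estimate $F$.* At a grid point $x$, choose a uniformly random player $i$. Average her payoff vectors over a constant number of draws from $\mathcal D_x$, obtaining $\hat v$ with $\mathbb E\|\hat v-V_i(x)\|\le\zeta/L$. The expectation of $\operatorname{soft}(\hat v)$ is then within $\zeta$ of $F(x)$.

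Let $\widehat F(x)\in\Delta$ be the average of $O(\log n)$ independent repetitions. By Hoeffding's inequality and a union bound, with probability at least $0.9$,
$$\|\widehat F(x)-F(x)\|\le2\zeta\quad\text{for all }x\in\Delta_m.\tag{2}$$
We compute $\widehat F(x)$ only when it is first needed, and store it.

*Step 2: find an approximate fixed point.* Label $x$ by a strategy $a$ with $x_a>0$ and $\widehat F(x)_a\le x_a$. One exists because both vectors are distributions. Apply Lemma 8, let $x^a$ be the returned point with label $a$, and put $x=x^0$. Under (2), for every $a$,
$$F(x)_a\le\widehat F(x^a)_a+3\zeta\le x^a_a+3\zeta\le x_a+4\zeta .$$
The coordinates of $F(x)-x$ sum to zero, so $\|F(x)-x\|\le4k\zeta$. This step costs $O(m^{k-2}\log n)=O(n^{k/2-1}\log n)$ queries and steps.

*Step 3: assign strategies and steer.* Draw $O(\log n)$ fresh histograms from $\mathcal D_x$, and query all payoffs at each. With probability at least $0.9$, the resulting averages satisfy $\|\hat v_i-V_i(x)\|\le\zeta/L\le\varepsilon/8$ for every player.

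Draw $b_i\sim\operatorname{soft}(\hat v_i)$ independently. With probability at least $0.9$, their empirical distribution $y$ is within $\zeta$ of its expectation. If all three good events occur, then
$$\|y-x\|\le(4k+2)\zeta\le\delta_1 .$$
Output the steered profile $p$ of Lemma 7. This step uses $O(\log n)$ all-players queries, or $O(n\log n)$ single-payoff queries and steps.

By steering, $\|U_i(\cdot,p)-V_i(x)\|\le\varepsilon/8$, so $\|U_i(\cdot,p)-\hat v_i\|\le\varepsilon/4$. Since $b_i$ is within $\varepsilon/2$ of optimal for $\hat v_i$, it is an $\varepsilon$-best response to $p$. It is played with probability at least $1-\phi$. The algorithm thus succeeds with probability at least $0.7$. ∎

## 4 Beyond constant noise

The preceding algorithm needs a constant noise level. Without noise, a histogram can be deterministic, widely spread, or spread in only some directions. We now treat all these cases together.

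**Theorem 9.** *Fix $\varepsilon\in(0,1)$. Let $\phi\in[0,1)$ be arbitrary, possibly depending on $n$, and put $M=1+\phi n/\ln n$. An $(\varepsilon,\phi)$-equilibrium can be found with*
$$O\Big((n/\sqrt M)^{k-2}\log^3n\Big)$$
*all-players queries, and hence with $n$ times as many single-payoff queries.*

This theorem bounds queries only; we make no claim about running time. The algorithm performs binary search on $\mu_1$, the expected number of players choosing strategy $1$. At each value $t$, one sparse sample estimates the payoffs of *every* smoothed profile with $\mu_1$ near $t$. The sample either reveals an equilibrium or identifies a side of $t$ that contains one.

### 4.1 Lemmas and proof

Let $\mathcal P_t$ be the set of laws of histograms of $n-1$ players, each using a strategy of the form $(1-\phi)x_i+\phi\nu_0$ with $x_i\in\Delta$, whose mean satisfies $|\mu_1-t|\le2$. The first lemma is an anti-concentration bound, and the second turns it into a sampling scheme. Both are proved in Appendix B.

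**Lemma 10.** *There is $\alpha=O(M^{-(k-2)/2})$ such that, for every integer $t\in[0,n]$, every $P\in\mathcal P_t$, and every histogram $h$,*
$$P(h)\le\frac{\alpha}{1+|h_1-t|}.$$

**Lemma 11.** *Given an integer $t\in[0,n]$, one can construct a convex set $\mathcal V_t$ of games using $O((n/\sqrt M)^{k-2}\log^2n)$ all-players queries in expectation. With probability at least $1-1/n$, the true game $u$ belongs to $\mathcal V_t$, and*
$$\big|\mathbb E_{h\sim P}[v_i(a,h)-u_i(a,h)]\big|\le\varepsilon/2\qquad\text{for all }v\in\mathcal V_t,\ P\in\mathcal P_t,\ i,\ a .$$

We also use the fixed-point index [15]. Let $T$ be a continuous self-map of a compact convex set $K\subset\mathbb R^N$, and let $O\subseteq K$ be relatively open with no fixed point on its boundary. The index of $T$ on $O$ is an integer with these properties:

- It equals $1$ for $O=K$, and it equals $0$ if $O$ contains no fixed point.
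- It is additive over disjoint open subsets that together contain all fixed points in $O$.
- It is unchanged by a homotopy that has no fixed point on the boundary of $O$.

*Proof of Theorem 9.* For $x\in\Delta^n$, let $p(x)$ be its smoothed profile under uniform noise, and let $\mu_1(x)$ be the corresponding mean count of strategy $1$. Call $x$ a *solution* of a game $v$ if each $x_i$ is supported on exact best responses to $p(x)$ in $v$. Solutions are precisely the fixed points of Nash's map [18],
$$T_v(x)_i(a)=\frac{x_i(a)+g_i(a)}{1+\sum_cg_i(c)},\qquad g_i(a)=\max\Big\{0,\ U^v_i(a,p(x))-\sum_cx_i(c)U^v_i(c,p(x))\Big\},$$
where $U^v$ denotes expected payoffs in $v$. This map is jointly continuous in $v$ and $x$.

To *examine* $t$, apply Lemma 11 with fresh randomness. If some $v\in\mathcal V_t$ has a solution $x$ with $|\mu_1(x)-t|\le1$, stop and output $p(x)$. We will examine $O(\log n)$ values, so with probability $1-o(1)$ all applications of the lemma succeed. Assume that they do.

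Any output is correct. Indeed, the law of each $H_{-i}$ under $p(x)$ lies in $\mathcal P_t$. An exact best response in $v$ is therefore an $\varepsilon$-best response in $u$.

It remains to choose values of $t$ that force the algorithm to stop. Suppose it has not stopped, and let $\mathcal V$ be the intersection of the sets constructed so far. This set is convex and contains $u$. For examined values $l<r$, put
$$O_{l,r}=\{x:l<\mu_1(x)<r\}.$$
No game in $\mathcal V$ has a solution on the boundary of $O_{l,r}$. By homotopy along line segments, all maps $T_v$ with $v\in\mathcal V$ have the same index there. The algorithm can thus determine the index of $T_u$ from any member of $\mathcal V$, without further queries.

First examine $0$ and $n$. If the algorithm continues, then $O_{0,n}$ contains all solutions of $u$ and has index $1$. Given $O_{l,r}$ of nonzero index with $r-l\ge2$, examine $t=\lfloor(l+r)/2\rfloor$. If the algorithm continues, additivity shows that $O_{l,t}$ or $O_{t,r}$ has nonzero index. Proceed with that interval.

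We cannot reach $r-l=1$. In that case $u\in\mathcal V_l$ would have a solution with $l<\mu_1<l+1$, and the algorithm would have stopped when examining $l$. Hence it stops within $O(\log n)$ rounds.

Finally, abort if any step is undefined or the number of queries exceeds ten times the bound on its expectation. By Markov's inequality, the success probability remains at least $0.9-o(1)$. For bounded $n$, read the whole table. ∎

**Corollary 12.** *The bounds in Table 1 hold.*

*Proof.* For approximate equilibria, combine (1) with Theorems 2 and 5, noting that $3\varepsilon\le1/(32k)$. For well-supported equilibria, set $\phi=0$ in Theorems 2 and 9. ∎

## 5 Discussion

The two effects of noise meet at the scale $\sqrt{1+\phi n}$. At this resolution, the space of histograms is a $(k-1)$-dimensional grid of side $n/\sqrt{1+\phi n}$. The number of all-players queries is, up to logarithmic factors, the size of one cross-section of that grid.

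Noise also changes how many players must be consulted. With constant noise, a logarithmic sample suffices at each point of the search, because steering repairs the error. Without noise, a few unidentified players can decide where the equilibrium lies, and finding them costs another factor of $n$.

**Extension: smaller errors.** Theorem 2 allows the noise level to depend on $n$. Together with (1), it shows that an $\varepsilon$-approximate equilibrium requires $\Omega(n^{k/2-1}\varepsilon^{-k/2})$ single-payoff queries whenever $1/n\le\varepsilon\le1/(100k)$. We do not know the optimal dependence on $\varepsilon$.

**Future work: intermediate noise and deterministic algorithms.** For single-payoff queries, our bounds match at zero noise and at constant noise, but leave a polynomial gap at levels such as $\phi=n^{-1/2}$. Both algorithms also rely on sampling, and we have not determined the deterministic query complexity.

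## A Supplemental Material for Section 3

### A.1 Proof of Lemma 4

Fix an $(\varepsilon,\phi)$-equilibrium, and let $\sigma_a$ be the standard deviation of $H_a$. Say that player $i$ is *settled on $c$* if $c$ is her favorite at $H_{-i}$ with probability at least $3/4$. Then $c$ beats every other strategy by at least $1/2>\varepsilon$, so she plays it with probability at least $1-\phi$.

Each player has at most two possible favorites, so her best expected payoff is at least $1/2$. A player not of type $a$ therefore plays $a\in[d]$ with probability at most $\phi$. Let $N_a$ count the players settled on $a$, and let $X_a$ count the unsettled players of type $a$. It follows that
$$N_a-\phi n\le\mu_a\le N_a+X_a+\phi n,\qquad \sigma_a^2\le X_a/4+\phi n.\tag{3}$$

*Echo players.* Put $y_a=\mu_a-Z$, and let $\bar y_a$ be $y_a$ clipped to $[0,g]$. By Chebyshev's inequality, $|H_a-\mu_a|\le2\sigma_a$ with probability at least $3/4$. Removing a player lowers $H_a$ by at most one. Thus echo player $t$ of type $a$ is settled on $a$ if $t\le y_a-2\sigma_a-1$, and on $0$ if $t>y_a+2\sigma_a$. Among these echo players,

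- at most $4\sigma_a+2$ are unsettled;
- at least $\bar y_a-2\sigma_a-2$ are settled on $a$;
- at most $\bar y_a+2\sigma_a$ are not settled on $0$.

*Bounding the variance.* If a member $i$ of block $(a,s,\beta)$ is unsettled, her block is awake at $H_{-i}$ with probability greater than $1/4$. Since $\|\pi(H_{-i})-\pi(H)\|\le1/w<1/4$, being awake implies
$$\beta\in\{\kappa(v):\|v-\pi(H)\|<1\}.$$
This random set has at most $2^d$ elements. At most $2^{d+2}$ keys can therefore belong to it with probability greater than $1/4$. Each key corresponds to $2R$ players of type $a$, so $X_a\le4\sigma_a+2+2^{d+3}R$.

By (3) and $\phi n\le R/4$,
$$(\sigma_a-1/2)^2\le3/4+2^{d+1}R+R/4\le2^{d+2}R .$$
Hence $\sigma_a\le\sigma_*$. Since $R\ge2^{d+6}$, we also have $\sigma_*\le1+R/4$, and so
$$2\sigma_*+2+\phi n\le4+3R/4<R.\tag{4}$$

*Locating a zero.* Let $v^*$ be the rounding of $\pi(\mu)$. By Chebyshev's inequality and a union bound, the event $\mathcal E=\{\|H-\mu\|\le2d\sigma_*\}$ has probability at least $3/4$. On $\mathcal E$, every player $i$ satisfies
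$$\|\pi(H_{-i})-v^*\|\le\frac{2d\sigma_*+1}{w}+\frac12<\frac34 .$$
Every grid point within $3/4$ of $\pi(H_{-i})$ is then at distance less than $3/2$ from $v^*$, and hence at distance at most $1$.

Suppose $f(v^*)=e_a$. On $\mathcal E$, block $(a,+,\kappa(v^*))$ is awake, and direction preservation keeps all blocks $(a,-,\beta)$ asleep. These $R+Z$ players are settled on $a$. By (3) and (4),
$$\mu_a\ge(\bar y_a-2\sigma_*-2)+Z+R-\phi n>\bar y_a+Z .$$
Thus $y_a>\bar y_a$, which forces $y_a>g$. Then $v^*_a=m$, contradicting boundedness of $f$.

Suppose instead that $f(v^*)=-e_a$. The same reasoning shows that block $(a,-,\kappa(v^*))$ and all blocks $(a,+,\beta)$ are settled on $0$. Hence
$$\mu_a\le(\bar y_a+2\sigma_*)+Z-R+\phi n<\bar y_a+Z .$$
This forces $y_a<0$ and $v^*_a=1$, again contradicting boundedness. Therefore $f(v^*)=0$. ∎

### A.2 Proof of Lemma 6

Write $|\cdot|$ for the Euclidean norm. Let $\theta\in[-\pi,\pi]^d$, and set $\theta_0=0$ and $c=\gamma^2/5$. Consider one player with strategy $q$, covariance matrix $S$, and centered characteristic function $\chi$. Keeping only pairs that involve strategy $0$ gives
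$$|\chi(\theta)|^2=1-\sum_{a,b}q_aq_b\big(1-\cos(\theta_a-\theta_b)\big)\le1-\frac{4\gamma^2}{\pi^2}|\theta|^2,$$
$$\theta^{\mathsf T}S\theta=\frac12\sum_{a,b}q_aq_b(\theta_a-\theta_b)^2\ge\gamma^2|\theta|^2 .$$
Thus both $\chi(\theta)$ and $\exp(-\theta^{\mathsf T}S\theta/2)$ have modulus at most $e^{-c|\theta|^2}$. By Taylor expansion, they differ by $O(|\theta|^3)$.

Now replace these factors one player at a time. The characteristic function of a histogram with mean $\mu$ and covariance $\Sigma$ is within
$$O(N|\theta|^3)\,e^{-c(N-1)|\theta|^2}$$
of $\exp(\mathrm i\langle\theta,\mu\rangle-\theta^{\mathsf T}\Sigma\theta/2)$. For the two profiles in the lemma, these Gaussian expressions differ by at most
$$O(\delta\sqrt N|\theta|+\delta N|\theta|^2)\,e^{-cN|\theta|^2}.$$
Let $P,Q$ be the two laws. Fourier inversion, with the substitution $\theta\mapsto\theta/\sqrt N$, yields
$$\max_h|P(h)-Q(h)|\le C(\delta+N^{-1/2})N^{-d/2},$$
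where $C$ depends only on $k$ and $\gamma$.

Assume $\delta\le1$, and consider the cube of radius $(r+1)\sqrt N$ around the mean of $P$. It contains at most $(2r+3)^dN^{d/2}$ lattice points. Every coordinate has variance at most $N/4$, so each law puts mass at most $d/(4r^2)$ outside this cube. Therefore
$$d_{\rm TV}(P,Q)\le C(2r+3)^d(\delta+N^{-1/2})+\frac d{4r^2}.$$
Choose $r$ large, then $\delta$ small, and then $N$ large. ∎

### A.3 Proof of Lemma 8

The coordinates $z_j=m(x_0+\dots+x_{j-1})$ identify $\Delta$ with
$$S=\{z\in\mathbb R^d:0\le z_1\le\dots\le z_d\le m\}.$$
The hyperplanes $z_j\in\mathbb Z$ and $z_j-z_l\in\mathbb Z$ give the Freudenthal triangulation of $S$. Its vertices are the points of $\Delta_m$, and vertices of one simplex are within $1/m$ in the original coordinates. By Sperner's lemma, an odd number of simplices carry all $k$ labels. Call these simplices *full*.

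Consider the simplices inside a dyadic cube of side $s$. A full simplex has exactly one facet with label set $\{1,\dots,d\}$, and any other simplex has zero or two. Shared facets cancel modulo $2$. The parity of the number of full simplices is therefore determined by the facets on the boundary of the cube or of $S$. These lie in $O(1)$ hyperplanes, so the parity can be computed with $O(s^{d-1})$ label evaluations and steps.

Start with $[0,m]^d$, and repeatedly pass to one of the $2^d$ half-size cubes that has odd parity. At side $1$, inspect all simplices. Since $d\ge2$, the total cost is
$$O\Big(\sum_{j\ge0}(m/2^j)^{d-1}\Big)=O(m^{k-2}).\qquad∎$$

## B Supplemental Material for Section 4

### B.1 Proof of Lemma 10

Let $H\sim P$. A sum of independent Bernoulli variables is unimodal, with a mode within $1$ of its mean [7]. Thus $H_1$ has a mode $z$ with $|z-t|\le3$. Every integer between $z$ and $h_1$ is at least as likely as $h_1$, so
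$$\Pr[H_1=h_1]\le\frac1{1+|h_1-z|}\le\frac4{1+|h_1-t|}.\tag{5}$$
If $\phi n<16k\ln n$, then $M=O(1)$, and (5) proves the lemma.

Otherwise, call a player *free* if her choice is replaced by noise and the replacement is not strategy $1$. The number $J$ of free players is binomial with mean $(n-1)\phi d/k\ge\phi n/2$. By Chernoff's bound,
$$\Pr[J<\phi n/4]\le e^{-\phi n/16}\le n^{-k}.$$

Condition on the set of free players and on the choices of all other players. This determines $H_1$. The free players choose independently and uniformly among the $d$ strategies other than $1$. By Stirling's formula, for $J\ge1$ each possible histogram then has conditional probability $O(J^{-(d-1)/2})$. Hence
$$P(h)\le O\big((\phi n)^{-(k-2)/2}\big)\Pr[H_1=h_1]+n^{-k}.$$
Apply (5), using $M\le\phi n\le n$ and $|h_1-t|\le n$. ∎

### B.2 Proof of Lemma 11

We use the following covering theorem [10]; see also [8]. For fixed $k$ and any fixed radius, the laws of histograms of $n-1$ independent players can be covered by $n^{O(1)}$ total variation balls of that radius.

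Put $\eta=\varepsilon/8$, and take such a cover of radius $\eta/2$. Choose one member of $\mathcal P_t$ from each ball that meets it. This gives a set $\mathcal C\subseteq\mathcal P_t$ of size $n^{O(1)}$ such that every law in $\mathcal P_t$ is within $\eta$ of a member of $\mathcal C$.

Sample each histogram $h$ independently with probability
$$r(h)=\min\Big\{1,\ \frac{\Lambda\alpha}{1+|h_1-t|}\Big\},$$
where $\Lambda$ is a large constant times $\log n$. Query all payoffs at every sampled histogram. There are at most $n^{k-2}$ histograms with a given first coordinate, so the expected number of all-players queries is
$$O(\Lambda\alpha\,n^{k-2}\log n)=O\big((n/\sqrt M)^{k-2}\log^2n\big).$$

For $P\in\mathcal C$, form the unbiased estimate
$$\widehat U_i(a,P)=\sum_{h\text{ sampled}}\frac{P(h)\,u_i(a,h)}{r(h)} .$$
Terms with $r(h)=1$ are deterministic. By Lemma 10, the other terms lie in $[0,1/\Lambda]$. Their means sum to at most $1$, so their total variance is at most $1/\Lambda$. Bernstein's inequality bounds the probability of an error greater than $\eta$ by $2e^{-\eta^2\Lambda/3}$. By a union bound, all estimates have error at most $\eta$ with probability at least $1-1/n$.

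Let $\mathcal V_t$ consist of the games $v$, with payoffs in $[0,1]$, that satisfy
$$\big|\mathbb E_{h\sim P}v_i(a,h)-\widehat U_i(a,P)\big|\le\eta\qquad\text{for all }P\in\mathcal C,\ i,\ a .$$
This set is convex. When all estimates are accurate, it contains $u$, and every $v\in\mathcal V_t$ has expected payoffs within $2\eta$ of those of $u$ under each law in $\mathcal C$. Passing to a law at total variation distance at most $\eta$ changes each expectation by at most $\eta$. The difference is therefore at most $4\eta=\varepsilon/2$ throughout $\mathcal P_t$. ∎
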